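\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{How far can the entanglement entropy depart from the area law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest and smallest entanglement entropy of a sphere over all states of a lattice scalar field with bounded particle number or bounded energy. With at most $k$ particles, the extremes lie at $\pm z_k\sqrt C$ from the ground state value, up to a logarithmic term. Here $C$ is the capacity of entanglement and $z_k$ is a zero of a Hermite polynomial. Power-law corrections thus begin at $k=2$, and scale as the square root of the area. With energy $E$ small compared to the radius $R$, in lattice units, the extremes lie at $\pm2\sqrt{\chi E}$, where $\chi$ is a ground state susceptibility that scales as the area. All states retain the area law, with its ground state coefficient, if and only if $E=o(R^{5/3})$. At the energy of a black hole of radius $R$, the largest corrections of either sign scale as the area to the power $3/4$.
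\end{abstract}

\maketitle

A black hole (BH) with horizon area $\mathcal A$ carries the entropy \cite{bh}
\begin{equation}
S_{BH}=\mathcal A/4\ell_P^2 ,
\end{equation}
where $\ell_P$ is the Planck length. One proposed origin of this entropy is the entanglement of quantum fields across the horizon. Indeed, for a free scalar field restricted to one side of a sphere of radius $R$ in flat space, the entropy $S=-{\rm Tr}\,\rho\ln\rho$ is about $0.3(R/a)^2$, with $a$ the lattice spacing \cite{bkls,sred}. Area laws have also been proved for general harmonic lattices \cite{plenio}.

These results concern the ground state (GS), whose entropy we call $S_0$. Das and Shankaranarayanan \cite{ds} asked how much depends on this choice. They showed that coherent states and certain squeezed states have $S=S_0$. For a family of excited states (ES), an approximate density matrix and numerical fits led them to a lower power of the area. They conjectured that superpositions of GS and ES give power-law corrections to the area law, and fits of this form were reported in Ref.~\cite{dss}.

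Other work on this question falls mainly into two classes. (i) Particular states have been studied, including one-particle states \cite{bp,ass}, quasiparticle states \cite{cadds}, photon-subtracted states \cite{zjtw} and squeezed states \cite{kpt}, the last of which can obey a volume law. (ii) Upper bounds have been proved for all low-energy states \cite{masanes,ga}. The recent bounds of Garratt and Abanin \cite{ga} are optimal in reflection-symmetric systems once the energy is at least of the order of the area. As they note, however, their method does not separate the excitations from $S_0$ unless the Hamiltonian is frustration free, which that of the scalar field is not.

About the difference $S-S_0$ less is known. To first order it is the change in the modular energy \cite{bchm}, and B\'eny {\it et al.} \cite{beny} showed that lowering $S$ slightly has an energy cost quadratic in $S-S_0$. Bao and March \cite{bm} bounded entropy differences in terms of the capacities of entanglement of both states, and pointed out the resulting scale $\sqrt{\mathcal A}$. Gao and Adesso \cite{gao} related the entanglement of arbitrary pure states to quadratic energies, in their proof that the entanglement of formation of Gaussian states is Gaussian. To our knowledge, the actual range of $S-S_0$ for the scalar field has not been found.

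We find this range here, with no restriction on the form of the state. There are three results: (i) a formula for $S-S_0$ in an arbitrary state, with an explicit error bound, Eq.~(\ref{first}); (ii) the extreme entropies with at most $k$ particles, Eq.~(\ref{second}); (iii) the extreme entropies at bounded energy, Eqs.~(\ref{min})--(\ref{thermal}). The first two hold for any system of coupled oscillators and any cut. Together they fix the exponents of the power-law corrections and the thresholds at which the area law fails. All derivations are analytic.

We use the radial lattice of Refs.~\cite{sred,ds} and set $a=1$. Each partial wave $(l,m)$ is a chain with Hamiltonian $\frac12(\pi^T\pi+\varphi^TK\varphi)$, where $\varphi_{N+1}=0$ and
\begin{equation}
\varphi^TK\varphi=\sum_{i=1}^N\Big[\big(i+\tfrac12\big)^2\Big(\frac{\varphi_i}{i}-\frac{\varphi_{i+1}}{i+1}\Big)^2+\frac{l(l+1)}{i^2}\varphi_i^2\Big].
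\label{K}
\end{equation}
The sphere contains the sites $i\le n$, so that $R=n+\frac12$. We keep all $l\le L$, with $L\ge N$ arbitrary, and take $N/3\le n\le2N/3$, as in Ref.~\cite{ds}. We write $X\lesssim Y$ or $X=O(Y)$ for a bound with an absolute constant, valid for large $n$, and $X\asymp Y$ if also $Y\lesssim X$. The total Hamiltonian, with the GS energy subtracted, is $H$. All states are pure, so $S$ can be computed on the side with fewer oscillators. We call this side $A$ and the other $B$, and denote by $M\asymp nL^2$ the number of oscillators in $A$.

The GS of a chain is $\psi_0\propto\exp(-\varphi^T\Omega\varphi/2)$, with $\Omega=K^{1/2}$. Let $\tanh2r_j$, with $r_1\ge r_2\ge\dots\ge0$, be the singular values of $\Omega_{AA}^{-1/2}\Omega_{AB}\Omega_{BB}^{-1/2}$. Separate linear changes of variables on $A$ and $B$ reduce $\Omega$ to the blocks
\begin{equation}
\begin{pmatrix}\cosh2r_j&-\sinh2r_j\\-\sinh2r_j&\cosh2r_j\end{pmatrix},
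\label{blocks}
\end{equation}
and to the unit matrix on the remaining modes of $B$. The GS $|0\rangle$ is therefore a product of two-mode squeezed pairs \cite{br}. The lowering operators of the two members of a pair are
\begin{equation}
\mathsf A_j=c_ja_j+s_jb_j^\dagger,\qquad \mathsf B_j=c_jb_j+s_ja_j^\dagger ,
\label{bog}
\end{equation}
where $c_j=\cosh r_j$ and $s_j=\sinh r_j$. The operators $a_j,b_j$ annihilate $|0\rangle$. They are real orthonormal combinations of the normal mode operators $\alpha_p$, and so their quanta are ordinary particles. Unless a chain is specified, $j$ runs over all $M$ pairs.

In the GS, the mode $\mathsf A_j$ is thermal, with occupation $\nu_j=s_j^2$ and modular frequency $\epsilon_j=\ln(1+1/\nu_j)$. Hence $S_0=\sum_jg(\nu_j)$, where $g(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$. Define
\begin{equation}
w_j=\epsilon_jc_js_j=\frac{\epsilon_j/2}{\sinh(\epsilon_j/2)}\le1,\qquad Q=\sum_jw_ja_jb_j ,
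\end{equation}
with $w_j=0$ if $r_j=0$. By Eq.~(\ref{bog}), the reduced GS density matrix $\rho_0$ satisfies $(-\ln\rho_0-S_0)|0\rangle=Q^\dagger|0\rangle$. Our answers will involve the two GS quantities
\begin{equation}
C=\langle0|QQ^\dagger|0\rangle=\sum_jw_j^2,\qquad \chi=\langle0|QH^{-1}Q^\dagger|0\rangle .
\label{Cchi}
\end{equation}
The first is the variance of $-\ln\rho_0$, known as the capacity of entanglement \cite{cap}. The second is, up to a factor of two, the static susceptibility of the same operator.

First, take any state with finite mean particle number, and put
\[
\eta_j=\tfrac12\langle a_j^\dagger a_j+b_j^\dagger b_j\rangle,\qquad x_j=\langle a_jb_j+a_j^\dagger b_j^\dagger\rangle .
\]
For a set $J$ of pairs, let $A_J$ and $B_J$ be their members on the two sides. With $F(\eta)=3g(\eta)+5\eta$, we claim that
\begin{align}
S(A_J)&\le\sum_{j\in J}\big[g(\nu_j)+w_jx_j+F(\eta_j)\big],\label{up}\\
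S&\ge\sum_{j\in J}\big[g(\nu_j)+w_jx_j-F(\eta_j)\big].\label{low}
\end{align}
The proof uses a Gaussian comparison state, as in the extremality arguments of Ref.~\cite{wgc}. Pairs with $\eta_j=0$ are in their GS and factor out. For the others, let $\tau_j$ be the state in which $a_j$ and $b_j$ are both thermal with occupation $\eta_j$, so that $-\langle\ln\tau_j\rangle=2g(\eta_j)$. Its restriction $\tau_j^A$ to $\mathsf A_j$ is thermal, with an occupation $\nu_j'=\sinh^2r_j'$ given by
\begin{equation}
1+2\nu_j'=(1+2\nu_j)(1+2\eta_j).
\label{nuprime}
\end{equation}
Let $T_j=-\langle\ln\tau_j^A\rangle$. Positivity of the relative entropy, and its monotonicity under partial trace \cite{ssa}, give
\[
0\le\sum_JT_j-S(A_J)\le\sum_J2g(\eta_j)-S(A_JB_J).
\]
Strong subadditivity \cite{ssa} gives $S(A)+S(A_JB_J)\ge S(A_J)+S(AB_J)\ge S(A_J)$. Therefore
\begin{equation}
S(A_J)\le\sum_JT_j,\qquad S\ge\sum_J\big[T_j-2g(\eta_j)\big].
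\label{sandwich}
\end{equation}
Dropping the index $j$ and writing $\epsilon'=\ln(1+1/\nu')$, we find from Eq.~(\ref{bog})
\[
T=g(\nu')+\tfrac12\epsilon'\langle a^\dagger a-b^\dagger b\rangle+\epsilon'cs\,x .
\]
The three terms are estimated as follows. (i) With $y=1+2\nu\ge1$, the derivative $\partial_\eta g(\nu')=2y\,{\rm artanh}[1/(y+2y\eta)]$ decreases with $y$, and equals $g'(\eta)$ at $y=1$. Thus $0\le g(\nu')-g(\nu)\le g(\eta)$. (ii) Since $\nu'\ge\eta$, the modulus of the second term is at most $\eta\ln(1+1/\eta)\le g(\eta)$. (iii) Equation~(\ref{nuprime}) implies $r'-r\le{\rm arsinh}\sqrt\eta$. As $d\epsilon/dr=-2/cs$, we obtain $0\le w-\epsilon'cs\le\min(1,2\sqrt\eta)$. Also, $|\langle ab\rangle|^2$ is bounded by both $\langle a^\dagger a\rangle\langle bb^\dagger\rangle$ and $\langle b^\dagger b\rangle\langle aa^\dagger\rangle$, and averaging gives $|x|\le2\sqrt{\eta(1+\eta)}$. Hence $|\epsilon'cs\,x-wx|\le5\eta$. Altogether,
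\[
-g(\eta)-5\eta\le T-g(\nu)-wx\le2g(\eta)+5\eta ,
\]
which turns Eq.~(\ref{sandwich}) into Eqs.~(\ref{up}) and (\ref{low}).

Now let $J$ contain all pairs, and let the mean particle number be at most $k$. Then $\sum_j\eta_j\le k/2$. Since $F$ is concave and increasing, and $g(\eta)\le\eta+\eta\ln(1+1/\eta)$,
\begin{equation}
\begin{gathered}
\big|S-S_0-\langle Q+Q^\dagger\rangle\big|\le\Delta_k,\\
\Delta_k=k\Big[\tfrac32\ln\big(1+2M/k\big)+4\Big].
\end{gathered}
\label{first}
\end{equation}
Equation (\ref{first}) is the first of our three results. Unlike the first-order relation of Ref.~\cite{bchm}, it does not require the state to be close to the GS. For a state of definite particle number, or a superposition of the GS and a one-particle state, $\langle Q\rangle=0$ and so $|S-S_0|\le\Delta_k$.

Next, consider all superpositions of states with at most $k$ particles. Put $q=\lfloor k/2\rfloor$, and let $z_k$ be the largest zero of the Hermite polynomial $He_{q+1}(x)=e^{x^2/2}(-d/dx)^{q+1}e^{-x^2/2}$. This is the largest eigenvalue of the symmetric tridiagonal matrix $Z$ with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt q$. In particular $z_k\le\sqrt{2k}$. We need the commutator
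\begin{equation}
[Q,Q^\dagger]=C+\sum_jw_j^2\big(a_j^\dagger a_j+b_j^\dagger b_j\big),
\label{comm}
\end{equation}
which lies between $C$ and $C+k$ on these states.

Let $\lambda_p$ be the squared norm of $Q^\dagger$ on the $p$-particle space, with $\lambda_{-1}=\lambda_{-2}=0$. Equation~(\ref{comm}) gives $\lambda_p\le\lambda_{p-2}+C+k$, and so $\lambda_p\le(\lfloor p/2\rfloor+1)(C+k)$ for $p\le k$. If $\psi_p$ are the $p$-particle components of the state, then
\[
|\langle Q+Q^\dagger\rangle|\le2\sum_p\sqrt{\lambda_p}\,\|\psi_p\|\,\|\psi_{p+2}\|\le z_k\sqrt{C+k}.
\]
In the last step, the even and odd $p$ were each compared with the quadratic form of $Z$.

Conversely, let $\Phi_p=(Q^\dagger)^p|0\rangle$ and $\beta_p=\|\Phi_{p+1}\|^2/\|\Phi_p\|^2$. The Schwarz inequality gives $\|Q\Phi_p\|\ge\|\Phi_p\|^2/\|\Phi_{p-1}\|$. By Eq.~(\ref{comm}), then, $\beta_p\ge\beta_{p-1}+C$, and $\beta_p\ge(p+1)C$. Let $(y_0,\dots,y_q)$ be the positive unit eigenvector of $Z$ for $z_k$. The states $\sum_p(\pm1)^py_p\Phi_p/\|\Phi_p\|$ have $\pm\langle Q+Q^\dagger\rangle\ge z_k\sqrt C$. Combining this with Eq.~(\ref{first}), the supremum $S^+_k$ and the infimum $S^-_k$ of the entropy obey
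\begin{equation}
\Big|S_k^\pm-S_0\mp z_k\sqrt C\,\Big|\le\Delta_k+\sqrt2\,k .
\label{second}
\end{equation}
This is the second result. The first few coefficients are $z_1=0$, $z_2=z_3=1$ and $z_4=z_5=\sqrt3$. For $k=2$, the extremes are reached, within the stated error, by $(|0\rangle\pm Q^\dagger|0\rangle/\sqrt C)/\sqrt2$.

So far Eq.~(\ref{K}) has played no role. We now use it to show that
\begin{equation}
S_0\asymp C\asymp\chi\asymp n^2 .
\label{area}
\end{equation}
This requires three estimates for a single chain.

(i) {\it Frequencies.} With $u_i=\varphi_i/i$, we have
\begin{equation}
\varphi_{i+1}-\varphi_i=(i+\tfrac12)(u_{i+1}-u_i)+\tfrac12(u_{i+1}+u_i).
\label{grad}
\end{equation}
Square and sum over $i$. The cross terms add up to $-\frac32u_1^2-\sum_{i\ge2}u_i^2$, and the squares of the last term to at most $\frac12u_1^2+\sum_{i\ge2}u_i^2$. The gradient part of Eq.~(\ref{K}) is therefore at least $\varphi_1^2+\sum_i(\varphi_{i+1}-\varphi_i)^2$, a form with eigenvalues $4\sin^2[p\pi/(2N+2)]\ge p^2/N^2$. The frequencies, in increasing order, thus satisfy
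\begin{equation}
\omega_p^2\ge\frac{p^2+l(l+1)}{N^2}\ge\mu_l^2,\qquad\mu_l\equiv\frac{l+1/2}{N}.
\label{freq}
\end{equation}

(ii) {\it Upper bound on the squeezing.} The two sides are coupled only by $\kappa=-K_{n,n+1}\in[1,9/8]$. Let $e$ be the vector with entries 1 at $n,n+1$ and 0 elsewhere. Then $\tilde K=K+\kappa ee^T$ is block diagonal. Since the square root is operator monotone, $\tilde\Omega=\tilde K^{1/2}$ obeys $\Omega\le\tilde\Omega\le\Omega+\sqrt{2\kappa}$. In particular, $\|\Omega_{AB}\|\le3/2$.

Let $\Pi$ be $+1$ on $A$ and $-1$ on $B$. Then also $\Pi\Omega\Pi\le\tilde\Omega$. The matrix $\Omega^{-1}\Pi\Omega\Pi$, familiar from the logarithmic negativity \cite{aepw}, has eigenvalues $e^{\pm4r_j}$ and $1$ by Eq.~(\ref{blocks}). In decreasing order, they are bounded by those of $\Omega^{-1}\tilde\Omega$, which are all at least 1. Hence
\[
\prod_je^{4r_j}\le\det(\Omega^{-1}\tilde\Omega)=(1+\kappa\,e^TK^{-1}e)^{1/2},
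\]
and
\begin{equation}
\sum_jr_j\le\Lambda_l\equiv\frac18\ln\Big(1+\frac{9}{4\mu_l^2}\Big).
\label{rsum}
\end{equation}
Both $g(\nu_j)$ and $w_j^2$ are $\lesssim\min(r_j,r_j^{3/2})$. Denoting the contributions of one chain by a subscript $l$, and using $H\ge2\mu_l$ on its two-particle states, we get
\begin{equation}
S_{0,l},\ C_l\lesssim\min(\ln n,\Lambda_l^{3/2}),\qquad\chi_l\le C_l/2\mu_l .
\label{chain}
\end{equation}
The function $\ln^{3/2}(1+\mu^{-2})$ is integrable on $(0,\infty)$ with both weights $1$ and $\mu$. Summing with the degeneracy $2l+1=2N\mu_l$ therefore gives the upper bounds in Eq.~(\ref{area}).

(iii) {\it The leading pair.} Let $n/2\le l\le n$, so that $\mu_l\ge1/6$ and $K_{nn},K_{n+1,n+1}\le4$. Put $G=(K+t^2)^{-1}$, and let $G^{\rm in}$ be the inverse of the inside block of $K+t^2$. Block inversion gives $G_{n,n+1}=\kappa G^{\rm in}_{nn}G_{n+1,n+1}\ge(4+t^2)^{-2}$, whence
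\[
-\Omega_{n,n+1}=\frac2\pi\int_0^\infty t^2G_{n,n+1}\,dt\ge\frac14 .
\]
As $\Omega_{ii}\le K_{ii}^{1/2}\le2$ at these two sites, $\sigma\equiv\tanh2r_1\ge1/8$. Together with Eq.~(\ref{rsum}), this shows that $r_1$, $g(\nu_1)$ and $w_1$ are $\asymp1$. There are $\asymp n^2$ such chains, so $S_0,C\gtrsim n^2$.

The quanta of this pair have bounded mean energy. To see this, take the singular vectors $u,v$ with $\Omega_{AB}v=-\sigma\Omega_{AA}u$, $\Omega_{BA}u=-\sigma\Omega_{BB}v$ and $u^T\Omega_{AA}u=v^T\Omega_{BB}v=1$. Then $|u|^2,|v|^2\le1/\mu_l\le6$. The states $a_1^\dagger|0\rangle$ and $b_1^\dagger|0\rangle$ have the form $y\cdot\partial_\varphi\psi_0$ with $y=(\xi_1u,\xi_2v)$, and their mean energy is $|\Omega y|^2/y^T\Omega y$. The denominator is at least $(1-\sigma)|\xi|^2\gtrsim|\xi|^2$. The numerator is $\lesssim|\xi|^2$, because $\|\Omega_{AB}\|\le3/2$ and $\sigma\ge1/8$. Finally, with $\Psi=\sum a_1^\dagger b_1^\dagger|0\rangle$ summed over these chains, the Schwarz inequality gives
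\[
\chi\ge|\langle\Psi|Q^\dagger|0\rangle|^2/\langle\Psi|H|\Psi\rangle\gtrsim n^2 .
\]
This completes the proof of Eq.~(\ref{area}).

Let us draw the consequences for states with few particles, taking $L$ to be at most a fixed power of $n$. At fixed $k$, Eq.~(\ref{second}) reads $S_k^\pm=S_0\pm z_k\sqrt C+O(\ln n)$. A single particle therefore gives no growing power of the area, even when superposed with the GS. For every $k\ge2$ such corrections do occur, with either sign, and the largest has the exponent $1/2$.

If only the mean particle number is bounded by $k$, the bound on $x_j$ gives $|\langle Q+Q^\dagger\rangle|\le\sqrt{2kC}+k$. By Eq.~(\ref{first}), $S/S_0\to1$ for all such states when $k=o(n^2/\ln n)$. This condition is also necessary. In each chain, the less squeezed half of the pairs has $r_j\lesssim\Lambda_l/n$. These $M'\gtrsim n^3$ pairs thus contribute only $O(n^{3/2})$ to $S_0$. Increase each of their $r_j$ by ${\rm arsinh}\sqrt{k/2M'}$. This creates $k$ particles on average, and
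\[
S-S_0\ge\tfrac k2\ln(2M'/k)-O(n^{3/2}),
\]
which is at least of order $n^2$ when $k$ is of order $n^2/\ln n$.

The ES of Ref.~\cite{ds} need a separate remark, since they have one quantum in {\it every} partial wave. The quantum is shared among the $n_e$ highest modes of the chain. By Eq.~(\ref{K}) and the min-max principle, these have frequencies at least $l/n_e$. For $n/2\le l\le n$, the quanta $a_1,b_1$ have bounded mean energy, so their weight on these modes is $\lesssim n_e/n$. Hence $\eta_1\lesssim n_e/n$, while $x_1=0$. Applying Eq.~(\ref{low}) to the leading pairs gives $S\gtrsim n^2$ whenever $n_e/n$ is below a small constant. The same holds if each chain is superposed with its GS. Thus the lower power of the area fitted in Ref.~\cite{ds} cannot persist to large spheres at fixed $n_e$.

We turn to the energy. Let $S^+(E)$ and $S^-(E)$ be the supremum and infimum of $S$ over all states with $\langle H\rangle\le E$. The third result is that, for $1\le E\le n^2$ and uniformly in $L$,
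\begin{align}
S^-(E)-S_0&=-2\sqrt{\chi E}+O\big((En)^{2/3}\ln n\big),\label{min}\\
S^+(E)-S_0&=2\sqrt{\chi E}+O\big((En)^{3/4}\big),\label{max}\\
S^+(E)-S_0&\gtrsim(En)^{3/4}.\label{thermal}
\end{align}
The difficulty is that a massless field can hold many particles at little cost in energy. We therefore call a chain low if $l<l_*=\lceil(En)^{1/3}\rceil$, and high otherwise. We write $D=(En)^{2/3}\ln n$, and note that $D\lesssim(En)^{3/4}$. By Eq.~(\ref{chain}), the low chains contribute $O(D)$ to $S_0$ and $O(nl_*\ln n)$ to $\chi$.

Consider the high chains first. Equation~(\ref{freq}) gives $\sum_j2\mu_l\eta_j\le E$. We use the inequality
\begin{equation}
g(\eta)\le\lambda\eta-\ln(1-e^{-\lambda}),\qquad\lambda>0,
\label{gibbs}
\end{equation}
with $\lambda=4(l/l_*)\ln n$. The logarithms sum to $O(nl_*^2n^{-4})$, and so
\begin{equation}
\sum_{\rm high}F(\eta_j)\lesssim(En/l_*)\ln n+1\lesssim D .
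\label{Fhigh}
\end{equation}
In a given chain, write $Q=\frac12\sum f_{pp'}\alpha_p\alpha_{p'}$. The matrix $f$ is real and symmetric, and its nonzero eigenvalues are $\pm w_j$, so $\|f\|\le1$. Let $h_{pp'}=f_{pp'}/(\omega_p+\omega_{p'})$ and $\omega={\rm diag}(\omega_p)$. Then
\[
Q=\sum_p\omega_p\Big(\sum_{p'}h_{pp'}\alpha_{p'}\Big)\alpha_p,\qquad\chi_l={\rm Tr}\,h\omega h .
\]
Since $h=\int_0^\infty e^{-t\omega}fe^{-t\omega}dt$, the Schwarz inequality in $t$ gives $\|\omega^{1/2}h\|^2\le1/4\mu_l$. If the chain has mean energy $E_{lm}$, it holds at most $E_{lm}/\mu_l$ particles on average. The Schwarz inequality in $p$ then gives
\[
|\langle Q\rangle|^2\le E_{lm}\big(\chi_l+E_{lm}/4\mu_l^2\big).
\]
Summing over the high chains, again by the Schwarz inequality,
\begin{equation}
\Big|\sum_{\rm high}w_jx_j\Big|\le2\sqrt{\chi E}+\frac{E}{\mu_{l_*}}=2\sqrt{\chi E}+O(D).
\label{Qhigh}
\end{equation}
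Equation~(\ref{low}), applied to the high pairs, now yields $S\ge S_0-2\sqrt{\chi E}-O(D)$.

For the upper bound we use $S\le S(A_{\rm high})+S(A_{\rm low})$. The first term is at most $S_0+2\sqrt{\chi E}+O(D)$, by Eqs.~(\ref{up}), (\ref{Fhigh}) and (\ref{Qhigh}). For the second, let $\Gamma$, $\gamma_a$ and $\gamma_b$ be the matrices $\langle\mathsf A_j^\dagger\mathsf A_{j'}\rangle$, $\langle a_j^\dagger a_{j'}\rangle$ and $\langle b_j^\dagger b_{j'}\rangle$ on the low pairs. Diagonalizing $\Gamma$ and using subadditivity gives $S(A_{\rm low})\le{\rm Tr}\,g(\Gamma)$. With $c={\rm diag}(c_j)$ and $s={\rm diag}(s_j)$, Eq.~(\ref{bog}) implies
\[
\Gamma\le2c\gamma_ac+2s\gamma_b^Ts+2s^2 .
\]
Because $g$ is increasing and concave with $g(0)=0$, the function ${\rm Tr}\,g$ is monotone and subadditive on positive matrices (Rotfel'd's inequality \cite{bhatia}). Moreover, the ordered eigenvalues of $c\gamma_ac$ are those of $\gamma_a$ multiplied by factors at least 1, whose product is $\det c^2$. (For singular $\gamma_a$, use continuity.) Since $g(\lambda\eta)\le g(\eta)+\ln\lambda$ for $\lambda\ge1$,
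\[
{\rm Tr}\,g(c\gamma_ac)\le{\rm Tr}\,g(\gamma_a)+2\sum_{\rm low}r_j .
\]
The same bound holds for $s\gamma_b^Ts$ with $\gamma_b$ on the right, because $s\le c$. Both $\gamma_a$ and $\gamma_b$ are compressions of the full matrix $\gamma=\langle\alpha_p^\dagger\alpha_{p'}\rangle$. With Eq.~(\ref{rsum}), we obtain $S(A_{\rm low})\le4\,{\rm Tr}\,g(\gamma)+O(D)$.

By concavity, ${\rm Tr}\,g(\gamma)\le\sum g(\gamma_{pp})$. Equation~(\ref{freq}) gives $\omega_p\ge(p+l)/2N$, and at most $d^2$ modes have $p+l=d$. Equation~(\ref{gibbs}) with $\lambda=\omega_p/T$ then shows that
\begin{align*}
{\rm Tr}\,g(\gamma)&\le\frac ET-\sum_{d\ge1}d^2\ln\big(1-e^{-d/2NT}\big)\\
&\lesssim\frac ET+(NT)^3 .
\end{align*}
Choosing $T=E^{1/4}N^{-3/4}$ proves the upper bound in Eq.~(\ref{max}).

The values $\pm2\sqrt{\chi E}$ are reached by the following states. Leave the low chains in their GS, and put each high chain in the state
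\begin{equation}
\frac{|0\rangle+tH^{-1}Q^\dagger|0\rangle}{\sqrt{1+t^2\zeta_l}},\qquad t=\pm\sqrt{E/\chi}.
\label{trial}
\end{equation}
Here $Q$ refers to that chain, and $\zeta_l=\|H^{-1}Q^\dagger|0\rangle\|^2\le C_l/4\mu_l^2\lesssim(n/l_*)^2\ln n$. The chain has mean energy at most $t^2\chi_l$, so the total is at most $E$. It has $\langle Q+Q^\dagger\rangle=2t\chi_l/(1+t^2\zeta_l)$. The sum of these terms differs from $2t\chi$ by at most a constant times
\[
|t|\,nl_*\ln n+|t|^3\chi\,(n/l_*)^2\ln n\lesssim E^{5/6}n^{1/3}\ln n\le D .
\]
The entropy is additive over chains in this state. Equations~(\ref{up}), (\ref{low}) and (\ref{Fhigh}) therefore give $S=S_0\pm2\sqrt{\chi E}+O(D)$, which completes Eqs.~(\ref{min}) and (\ref{max}).

It remains to prove Eq.~(\ref{thermal}). Let $P=\lfloor\delta(En)^{1/4}\rfloor$, with $\delta$ a small constant, and $\theta=P/n$. Choose an interval of length $\asymp n$ in $A$ and another in $B$, both within $i\ge n/2$. Let the columns of $U$ and $V$ be the first $P$ normalized Dirichlet sine modes of these intervals. For $P\le l<2P$, Eqs.~(\ref{K}) and (\ref{grad}) give $U^TKU,V^TKV\lesssim\theta^2$, and hence $U^T\Omega U,V^T\Omega V\lesssim\theta$. In these chains take the wave function
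\begin{equation}
\exp\big(i\theta\,\varphi_A^TUV^T\varphi_B\big)\,\psi_0 ,
\end{equation}
and leave the others in their GS. The phase changes only the kinetic energy, by at most $\theta^2P/2\mu_l\lesssim P^2/n$ per chain. There are $3P^2$ such chains, so the total is below $E$ for small $\delta$. The Gaussian integral for the purity gives, for each of them,
\begin{align*}
-\ln{\rm Tr}\rho^2&=\tfrac12\ln\det(\Omega^{-1})_{AA}\\
&\quad+\tfrac12\ln\det\big(\Omega_{AA}+\theta^2UV^T\Omega_{BB}^{-1}VU^T\big)\\
&\ge\tfrac12\ln\det\big[1+\theta^2(U^T\Omega_{AA}^{-1}U)(V^T\Omega_{BB}^{-1}V)\big],
\end{align*}
where we used $(\Omega^{-1})_{AA}\ge\Omega_{AA}^{-1}$. Now $U^T\Omega_{AA}^{-1}U\ge(U^T\Omega_{AA}U)^{-1}\gtrsim1/\theta$, and likewise for $V$. Each chain thus has entropy at least $-\ln{\rm Tr}\rho^2\gtrsim P$, compared with $O(\ln n)$ in the GS. Since $P\gtrsim n^{1/4}$, we conclude that $S-S_0\gtrsim P^3\asymp(En)^{3/4}$.

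In summary, we have found the range of the entanglement entropy over all states with few particles or low energy. With at most $k$ particles it is $S_0\pm z_k\sqrt C$, and with energy $1\le E\ll R$ it is $S_0\pm2\sqrt{\chi E}$, in each case to leading order in the correction. The lower limit $S_0-2\sqrt{\chi E}$ remains accurate as long as $E=o(R^2/\ln^6R)$. This carries the quadratic energy cost of Ref.~\cite{beny} far beyond the perturbative regime. Throughout $1\le E\le R^2$,
\begin{equation}
S^+(E)-S_0\asymp R\sqrt E+(ER)^{3/4}.
\label{both}
\end{equation}
Since $S^+$ is nondecreasing, $S/S_0\to1$ for all states of energy at most $E$ if and only if $E=o(R^{5/3})$. For mean particle number at most $k$, the corresponding condition is $k=o(R^2/\ln R)$.

What does this imply for BH entropy? If $a=\ell_P$, a BH of radius $R$ has energy $E=R/2$ in lattice units. This is where the two terms in Eq.~(\ref{both}) become comparable, and it lies far below $R^{5/3}$. Every state with no more than this energy therefore has
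\begin{equation}
S=S_0\big[1+O\big((\mathcal A/\ell_P^2)^{-1/4}\big)\big],
\end{equation}
and corrections of this order occur with both signs. The power $\mathcal A^{3/4}$ is the one in 't~Hooft's estimate for thermal radiation on the verge of collapse \cite{thooft}. Here it governs the largest deficit as well as the largest excess, and the bound holds for every state. Within this model, neither the power nor the coefficient of the leading term depends on the choice among such states. We stress that the model is in flat space, and that gravitational back-reaction has been left out.

Several questions remain. We have not determined the coefficient of $(ER)^{3/4}$, nor the crossover function for $S^+$ at $E\sim R$. The box has been kept comparable to the sphere, and the limit $N/n\to\infty$ needs further infrared estimates. Finally, Eq.~(\ref{first}) relies on the Gaussian form of the GS, and it would be interesting to know whether Eq.~(\ref{second}) has an analogue for interacting fields.

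\end{document}
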